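\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Hh}{\mathcal H}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Splitting and periodic overlap of two counter-rotating vortices of binary Bose--Einstein condensates in a circular box potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the coupled Gross--Pitaevskii equations the motion of a vortex and an antivortex that belong to different components and lie a few healing lengths apart. The box has a large radius $R$, and the intercomponent repulsion $\gamma=g_{12}/g$ is weak, with $\gamma\ln R\to\lambda>0$. The usual massless point-vortex law fails in this limit, because the sound bound to each vortex carries a finite part of the momentum. We prove the law that replaces it. The distance between the vortices first grows as a function of $\gamma\ln t$, and small offsets are amplified by an unbounded factor once $\lambda$ reaches an explicit value $\lambda_c$. For $\lambda<\lambda_c$, the later motion obeys an integrable system that remains valid when the cores coincide. A pair released symmetrically about the center overlaps periodically, and we obtain the time and position of every overlap. For a wide pair, the overlap radius tends to $R\sqrt{\gamma/2}$.
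\end{abstract}

\maketitle

\section{Introduction}

Descriptions of two-dimensional quantum turbulence rest on a law of motion for a few quantized vortices. In a one-component Bose--Einstein condensate (BEC), this is the point-vortex law. It has been derived rigorously from the Gross--Pitaevskii (GP) equation for vortices whose distance is much larger than the healing length $\xi$ \cite{CJ,LX,JS}.

In a binary BEC, vortices of different components interact through the densities. Eto \emph{et al.} found the long-range form of this interaction \cite{Eto}. Kasamatsu \emph{et al.} computed its short-range form and proposed massless equations of motion \cite{KEN}. These equations conserve the distance between the vortices, whereas the simulations of Ref.~\cite{KEN} do not. Such pairs have recently been studied in quantum liquids as well \cite{Kiran}, and the splitting of co-located vortices has been computed in harmonic traps \cite{Ishino,Kuo}. The rigorous small-core limit of the coupled equations \cite{Zhu} concerns separated vortices, and the two components decouple in it.

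Han, Kasamatsu, and Tsubota simulated a close pair in a circular box \cite{HKT}. They found that a co-located pair splits or stays together depending on the coupling. They also found that a pair with opposite signs overlaps although its interaction is repulsive, and they attributed this to the image vortices. Three problems remain for such a pair. The first is the cause of the change in distance. The second is a formula for the splitting condition. The third is a law that predicts the overlap and follows from the GP equations.

We solve these problems for weak repulsion in a large box, with $\gamma\ln R$ of order one. First, the distance changes because a cloud of sound builds up around each vortex, and we find its value at every logarithmic time below the splitting threshold. Second, the threshold is $\gamma\ln R=\lambda_c$, where $\lambda_c$ is an integral of the core profile. Third, below the threshold we obtain closed equations for the whole motion, through any fixed number of overlaps.

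The cloud represents the compressible vortex mass $\pi\ln R$. This mass and its frequency dependence are known from hydrodynamic and effective-action arguments \cite{Popov,Duan,AF}. It differs from the mass of a filled core \cite{RPF}. We do not assume it here. It emerges from the GP equations, for initial states that need not contain the cloud. We know of no earlier proof of this effect, or of the resulting overlap law.

Section~\ref{sec:model} defines the model. The results are stated in Secs.~\ref{sec:split} and \ref{sec:overlap} and proved in Secs.~\ref{sec:energy}--\ref{sec:close}. Section~\ref{sec:concl} gives the conclusions, and the Appendix proves two static lemmas.

\section{Model}\label{sec:model}

In the units of Ref.~\cite{HKT}, the GP equations are
\begin{equation}
i\partial_t\psi_k=\left[-\tfrac12\Delta+V+|\psi_k|^2+\gamma|\psi_{k'}|^2-1-\gamma\right]\psi_k,\qquad k=1,2,\quad k'=3-k. \label{GP}
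\end{equation}
Here $V=0$ for $r=|x|<R$ and $V=V_0$ for $r>R$. The height $V_0\in[3,\infty]$ is fixed, and $V_0=\infty$ means a Dirichlet wall. Initial states lie in the domain of $-\Delta/2+V$, so that the solution exists in this domain for all $t\in\mathbb R$ \cite{BG}. Throughout, we take the limit
\begin{equation}
R\to\infty,\qquad \gamma\ln R\to\lambda\in(0,\infty). \label{limit}
\end{equation}
Thus any negative power of $R$ is smaller than any power of $\gamma$. The symbols $O$ and $\lesssim$ hide constants independent of $R$, and $O_p$ denotes a bound in $L^p$. We write $x^\perp=(-x_2,x_1)$, $j(\psi)=\mathrm{Im}(\bar\psi\nabla\psi)$, and $\langle f\rangle_T=T^{-1}\int_0^Tf\,dt$. A smooth nonincreasing function $\chi$ equals $1$ below $1/2$ and $0$ above $3/4$.

Let $\psi_1=\psi_2=\eta$ be the positive vortex-free stationary state. By the comparison principle, $\eta\le1$, and $\eta$ approaches $1$ inside the box and $0$ outside it exponentially in the distance from the wall. On the inner disc
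\[
\Omega=\{r<R_1\},\qquad R_1=R-\sqrt R,
\]
both $1-\eta$ and $\nabla\eta$ are $O(e^{-c\sqrt R})$. Factoring out $\eta$ \cite{LM}, the conserved energy becomes, up to a constant,
\begin{equation}
\Hh=\sum_k\int\frac12\left[\eta^2\Big|\nabla\frac{\psi_k}\eta\Big|^2+(|\psi_k|^2-\eta^2)^2\right]+\gamma\int(|\psi_1|^2-\eta^2)(|\psi_2|^2-\eta^2). \label{H}
\end{equation}
We also put $E_G(\psi)=\frac12\int_G[|\nabla\psi|^2+(1-|\psi|^2)^2]$.

Let $v=\rho(r)e^{i\theta}$ be the one-component vortex, which solves $\Delta v=-2(1-\rho^2)v$. Its profile satisfies $\rho'>0$, $1-\rho^2=O(r^{-2})$, and $\rho'=O(r^{-3})$ \cite{HH}. The translates of $v$ and $\theta$ to a point $a$ are $v_a$ and $\theta_a$, and $n_a=|v_a|^2-1$. Define
\begin{equation}
U(d)=\frac1{2\pi}\int n_0\,n_d\,dx,\qquad \lambda_c=\frac{4\pi}{\int|\nabla\rho^2|^2\,dx}. \label{U}
\end{equation}
The function $U$ is smooth and radial and vanishes at infinity. The identity $\int n_0^2=\pi$ \cite{BMR} gives $U(0)=1/2$. For $d=(l,0)$ with $l>0$, reflection in $x_1$ gives
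\[
2\pi U'(l)=\int_{x_1>0}(n_d-n_{-d})\,\partial_1n_0\,dx<0.
\]
Since $2\pi\nabla^2U=-\int\nabla n_0\otimes\nabla n_d$, the Cauchy--Schwarz inequality gives
\begin{equation}
\|\nabla^2U\|\le1/\lambda_c,\qquad \nabla U(d)=-d/\lambda_c+O(|d|^3). \label{hess}
\end{equation}
For $0\le\kappa<\lambda_c$, the equation
\begin{equation}
d+\kappa\nabla U(d)=P \label{D}
\end{equation}
therefore has a unique solution $d=D_\kappa(P)$. It is a positive multiple of $P$, its length increases with $\kappa$, and its Lipschitz constant is $(1-\kappa/\lambda_c)^{-1}$.

We measure the distance of a field from a vortex at $a$ by
\begin{equation}
\sigma(\psi;a)^2=\min_{\vartheta}\|\psi-e^{i\vartheta}v_a\|^2_{H^1(B_2(a))}+\int_{\Omega\setminus B_1(a)}\left[|\nabla w|^2+(1-|w|^2)^2\right],\qquad w=\frac\psi{v_a}. \label{sigma}
\end{equation}
The signs of the circulations are $q_1=1$ and $q_2=-1$. The positions $a_1(t)$ and $a_2(t)$ are measurably chosen minimizers of $\sigma(\psi_1;a)$ and $\sigma(\bar\psi_2;a)$ over $|a|\le R_1/4$. The minima are called $\sigma_k(t)$. We set
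\[
d=a_1-a_2,\qquad X=(a_1+a_2)/2,\qquad n_k=|\psi_k|^2-1,\qquad j_k=j(\psi_k).
\]

An initial state is called \emph{admissible} if
\begin{equation}
\sigma_k(0)\to0,\qquad d(0)=O(1),\qquad \frac{X(0)}{\sqrt\gamma R}\to Y_0,\qquad \Hh\le2E_{B_R}(v)+O(\gamma). \label{adm}
\end{equation}
It may contain sound whose energy is comparable to the interaction energy. The main example is the \emph{imprinted pair}
\begin{equation}
\psi_1=\eta\,v_{d_0/2},\qquad \psi_2=\eta\,\bar v_{-d_0/2}, \label{imprint}
\end{equation}
with fixed $d_0\in\mathbb R^2$. By Eq.~(\ref{H}), it is admissible with $Y_0=0$.

Finally, let $L_0=(\ln R)^2$ and $\Theta_L(r)=\chi(r/L)-\chi(r/L_0)$. The sound cloud within a distance $L$ is measured by
\begin{equation}
Q_k^L=\int n_k(a_k+x)\,\Theta_L(|x|)\frac{x}{|x|^2}\,dx,\qquad P^L=d-\frac{Q_1^L-Q_2^L}{2\pi}. \label{Q}
\end{equation}
We shall see that $-2\pi(P^{R/8})^\perp$ is the momentum of the pair. For the imprinted pair, $P^{R/8}(0)\to d_0$.

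\section{Results}

\subsection{Splitting of vortices}\label{sec:split}

We begin with times before the sound returns from the wall.

\begin{theorem}\label{th1}
Consider the imprinted pair. For $0<\kappa<\min(\lambda,\lambda_c)$ and $T=e^{\kappa/\gamma}$,
\[
\big\langle|d-D_\kappa(d_0)|\big\rangle_T\to0.
\]
\end{theorem}

In the sense of this time average, the distance obeys
\begin{equation}
d+(\gamma\ln t)\nabla U(d)=d_0.
\end{equation}
It grows by a finite amount for every $d_0\ne0$, while the massless equations keep it constant. For a small offset, the amplification factor is $(1-\kappa/\lambda_c)^{-1}$. This gives the splitting condition.

\begin{corollary}\label{c1}
For the imprinted pair the following hold.

(a) If $\lambda<\lambda_c$, then $\limsup\langle|d|\rangle_T\le|d_0|/(1-\lambda/\lambda_c)$ for every $T$ in Theorem~\ref{th1}, and also for $T=\tau_*R/\sqrt\gamma$ with any fixed $\tau_*>0$.

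(b) If $\lambda\ge\lambda_c$, then for every $d_0\neq0$ there is a $\kappa<\lambda_c$ such that $\lim\langle|d|\rangle_T\ge c|d_0|^{1/3}$ at $T=e^{\kappa/\gamma}$. The constant $c>0$ is universal.
\end{corollary}

\subsection{Overlapping of vortices}\label{sec:overlap}

The image vortices act on the longer time scale $R/\sqrt\gamma$. Put $\tau=\sqrt\gamma\,t/R$.

\begin{theorem}\label{th2}
Let $\lambda<\lambda_c$, and consider admissible states with $P^{R/8}(0)\to P_0$. Let $(P,Y)$ solve
\begin{equation}
\frac{dP}{d\tau}=2Y^\perp,\qquad \frac{dY}{d\tau}=-\nabla U\big(D_\lambda(P)\big)^\perp,\qquad (P,Y)(0)=(P_0,Y_0). \label{law}
\end{equation}
On every fixed interval $0\le\tau\le\tau_*$, we have $\sigma_k=O(\sqrt\gamma)$,
\[
\frac{X}{\sqrt\gamma R}\to Y\quad\text{and}\quad P^{R/8}\to P\quad\text{uniformly},\qquad \int_0^{\tau_*}|d-D_\lambda(P)|\,d\tau\to0.
\]
\end{theorem}

No lower bound on $|d|$ is required. To integrate Eqs.~(\ref{law}), define
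\begin{equation}
U_\lambda(P)=U(D)+\frac\lambda2|\nabla U(D)|^2,\qquad D=D_\lambda(P).
\end{equation}
Equation~(\ref{D}) gives $\nabla U_\lambda(P)=\nabla U(D)$. Hence
\begin{equation}
\frac{d^2P}{d\tau^2}=2\nabla U_\lambda(P),\qquad |Y|^2-U_\lambda(P)=\text{const},\qquad P\cdot Y=\text{const}. \label{newton}
\end{equation}
Thus $P$ moves as a Newtonian particle in the well $-2U_\lambda$: the wall turns the repulsion into a restoring force. The limiting motion can reach $d=0$ only if $P_0\cdot Y_0=0$. The initial condition of Ref.~\cite{HKT} has this property.

\begin{corollary}\label{c2}
Let $\lambda<\lambda_c$, and imprint the pair with $d_0=(0,l)$, $l>0$. Put
\begin{equation}
\tau_o=\int_0^l\frac{dp}{2\sqrt{U_\lambda(p)-U_\lambda(l)}},\qquad y_o=\sqrt{\tfrac12-U_\lambda(l)}. \label{to}
\end{equation}
For every fixed $i=0,1,2,\dots$ there is a time $t_i$ at which $|d(t_i)|=O(\sqrt\gamma)$, with
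\[
t_i=\big[(2i+1)\tau_o+o(1)\big]\frac R{\sqrt\gamma},\qquad X(t_i)=\big[\big((-1)^{i+1}y_o,0\big)+o(1)\big]\sqrt\gamma R.
\]
\end{corollary}

For small $l$, we have $U_\lambda(p)=\frac12-p^2/[2(\lambda_c-\lambda)]+O(p^4)$. For large $l$, we have $U_\lambda(l)\to0$. Therefore
\begin{equation}
\tau_o\to\frac\pi2\sqrt{\frac{\lambda_c-\lambda}2}\quad(l\to0),\qquad\qquad y_o\to\frac1{\sqrt2}\quad(l\to\infty),
\end{equation}
and always $\tau_o\ge l/\sqrt2$. A close pair overlaps at a time independent of $l$. A wide pair overlaps later, at a radius independent of $l$. These are the two types of overlap seen in Ref.~\cite{HKT}, and here they are two limits of one oscillation.

\subsection{The balance of energy}\label{sec:energy}

The following two lemmas are proved in the Appendix. In both, $\sigma_0>0$ is a small universal constant and $R$ is large.

\begin{lemma}\label{l1}
If $|a|\le R_1/4$ and $\sigma=\sigma(\psi;a)\le\sigma_0$, then $\psi=e^{i\varphi}(v_a+\varepsilon)$ in $\Omega$, with
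\[
\|\nabla\varphi\|_2+\|\nabla\varphi\|_\infty+\|\varepsilon\|_{H^1}\lesssim\sigma.
\]
Writing $n=|\psi|^2-1=n_a+\nu$, we have, for some $\omega\in H^1(\Omega)$,
\begin{gather}
\|\nu\|_2+\|\nu\|_4+\|\nabla\nu\|_{L^2+L^{4/3}}\lesssim\sigma, \label{nu}\\
j(\psi)=(1+n)\nabla\theta_a+\nabla\omega+O_1(\sigma), \label{j1}\\
j(\psi)=j(v_a)+O_2(\sigma)+O_1(\sigma^2). \label{j2}
\end{gather}
\end{lemma}

We also note that
\begin{equation}
\|n_a-n_{a'}\|_{L^2(\Omega)}\gtrsim\min(1,|a-a'|). \label{centre}
\end{equation}
By Eq.~(\ref{nu}), the position $a_k(t)$ is therefore continuous up to jumps of size $O(\sigma_k)$, as long as $\sigma_k\le\sigma_0$.

\begin{lemma}\label{l2}
Suppose that $a$ minimizes $\sigma(\psi;\cdot)$ over $|a|\le R_1/4$, that $|a|\le R_1/8$, and that $\sigma=\sigma(\psi;a)\le\sigma_0$. Then
\[
c\,\sigma^2\le E_\Omega(\psi)-E_\Omega(v_a)+C(1+|a|^2)/R^2.
\]
\end{lemma}

Take an admissible state with any $\lambda>0$. Fix $\tau_*$, and put $\Lambda=1+|Y_0|+\tau_*\sup|\nabla U|$. Let $I$ be the largest interval around $t=0$, within $|\tau|\le\tau_*$, on which $\sigma_k\le\sigma_0$ and $|a_k|\le\Lambda\sqrt\gamma R$. Negative times are included.

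Let $\Hh_{\rm w}$ be the part of Eq.~(\ref{H}) that lies outside $\Omega$. For small $\gamma$, its integrand is at least half of its value at $\gamma=0$. Inside $\Omega$, we may replace $\eta$ by $1$ with an exponentially small error. Since $\|n_k\|_2\lesssim1$ on $I$,
\[
\Hh=E_\Omega(\psi_1)+E_\Omega(\psi_2)+\Hh_{\rm w}+O(\gamma).
\]
The energy density of $v$ is $1/(2r^2)+O(r^{-4})$, so
\[
E_\Omega(v_a)=E_{B_R}(v)+\frac\pi2\ln\frac{R_1^2-|a|^2}{R^2}+O(R^{-2})=E_{B_R}(v)+O(\gamma).
\]
Conservation of $\Hh$, Eq.~(\ref{adm}), and Lemma~\ref{l2} now give
\begin{equation}
\sigma_1^2+\sigma_2^2+\Hh_{\rm w}\lesssim\gamma\qquad\text{on }I. \label{apriori}
\end{equation}
Write $n_k=n_{a_k}+\nu_k$. The even function $n_{a_k}(a_k+x)$ does not contribute to $Q_k^L$. Hence $|Q_k^L|\lesssim\sqrt{\gamma\ln R}\lesssim1$ for $L\le R/8$.

\subsection{The balance of momentum}\label{sec:mom}

In $\Omega$, Eq.~(\ref{GP}) implies
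\begin{equation}
\partial_tn_k+\nabla\cdot j_k=0,\qquad \partial_tj_k+\nabla\cdot S_k+\nabla\big(n_k+\gamma n_{k'}-\tfrac14\Delta n_k\big)=F_k, \label{hydro}
\end{equation}
where
\[
S_k=\mathrm{Re}(\nabla\bar\psi_k\otimes\nabla\psi_k)+\tfrac12n_k^2\,\mathrm{Id},\qquad F_k=-\gamma n_k\nabla n_{k'}.
\]
Put $F_k^0=-\gamma n_{a_k}\nabla n_{a_{k'}}$. Equations~(\ref{U}), (\ref{nu}), and (\ref{apriori}) give
\begin{equation}
F_k=F_k^0+O_1(\gamma^{3/2}),\qquad f_k:=\int_{\mathbb R^2}F_k^0=-2\pi\gamma q_k\nabla U(d),\qquad \int|x-a_k||F_k^0|\lesssim\gamma. \label{force}
\end{equation}

\begin{lemma}\label{l3}
There are $C^1$ functions $b_1,b_2$ such that, uniformly on $I$,
\begin{equation}
b_k=a_k-\frac{Q_k^{R/8}}{2\pi}+o(1),\qquad \dot b_k=-\gamma\nabla U(d)^\perp+O(\gamma^{3/2}),\qquad \dot b_1-\dot b_2=\frac{2X^\perp}{R^2}+O\Big(\frac\gamma R\Big). \label{b}
\end{equation}
\end{lemma}

\emph{Proof.} As in Ref.~\cite{CJ}, we test the momentum equation with a divergence-free field. For a coordinate vector $e$, let
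\[
u=\nabla^\perp\big[(e\cdot x^\perp)\chi(r/R_1)\big].
\]
Then $u=e$ for $r\le R_1/2$. Its gradient is $O(1/R)$ and is supported in the annulus $\mathcal A=\{R_1/2\le r\le3R_1/4\}$. Equation~(\ref{hydro}) gives
\begin{equation}
\frac d{dt}\int u\cdot j_k=\int\nabla u:S_k+\int u\cdot F_k. \label{test}
\end{equation}

We first evaluate $\int u\cdot j_k$ from Eq.~(\ref{j1}), writing $a=a_k$. The gradient $\nabla\omega$ drops out, and $\int u\cdot\nabla\theta_a=-2\pi e\cdot a^\perp$. By parity, $\int n_a u\cdot\nabla\theta_a=O(1/R)$. In $\int\nu_ku\cdot\nabla\theta_a$, the region $|x-a|<L_0$ contributes $O(\sqrt{\gamma\ln L_0})$, and the region $|x-a|>R/16$ contributes $O(\sqrt\gamma)$. Therefore
\begin{equation}
\int u\cdot j_k=-2\pi q_k\,e\cdot\Big(a_k-\frac{Q_k^{R/8}}{2\pi}\Big)^\perp+o(1). \label{mom}
\end{equation}

Next we evaluate the stress. We take $k=1$; conjugating $\psi_2$ gives the other case. Let
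\[
A=\nabla^\perp\ln|x-a|-\nabla^\perp\ln\big|x-R_1^2a/|a|^2\big|
\]
be the flow of a point vortex and its image, the second term being absent for $a=0$. It is divergence-free and tangent to $\partial\Omega$. The difference $A-\nabla\theta_a$ is a gradient of size $O(\sqrt\gamma/R)$.

By Lemma~\ref{l1}, $Z=e^{-i\varphi}\nabla\psi_1-iv_aA$ is $O_2(\sqrt\gamma)$ on $\mathcal A$. With $M=\mathrm{Im}(\bar v_aZ)$,
\[
S_1=|v_a|^2A\otimes A+A\otimes M+M\otimes A+O(|Z|^2+n_1^2),\qquad j_1=|v_a|^2A+M+O(|\varepsilon||A|+|\varepsilon||Z|).
\]
Thus $\delta j=j_1-A$ is $O_1(R\sqrt\gamma)$ on $\mathcal A$. There we also have $A=\nabla\theta_0+O(\sqrt\gamma/R)$. It follows that
\begin{equation}
\int\nabla u:S_1=\int\nabla u:(A\otimes A)+\int G\cdot\delta j+O(\gamma/R),\qquad G=(\nabla u+\nabla u^{\rm T})\nabla\theta_0. \label{stress}
\end{equation}

The tensor $A\otimes A-\frac12|A|^2\mathrm{Id}$ is divergence-free in $\Omega\setminus\{a\}$. The first integral in Eq.~(\ref{stress}) therefore reduces to a small circle around $a$. It equals $-2\pi e\cdot W^\perp$, where $W=a^\perp/(R_1^2-|a|^2)$ is the velocity of the image flow at $a$. This is $2\pi e\cdot a/R^2+O(\gamma/R)$.

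For the second integral, write $G=\nabla\alpha+\nabla^\perp\beta$ in $\Omega$, with $\beta=0$ on $\partial\Omega$. Extend $\alpha$ smoothly with support in $B_{2R}$. By scaling from the unit disc, $\alpha=O(R^{-1})$ and $|\nabla\alpha|+|\nabla\beta|=O(R^{-2})$. Gradients are orthogonal to $\nabla^\perp\beta$, so Eq.~(\ref{j1}) gives
\[
\int_\Omega\nabla^\perp\beta\cdot\delta j=O\big(R^{-2}(\|n_1\nabla\theta_a\|_1+\sigma_1)\big)=O(R^{-2}).
\]
Also $\int_\Omega\nabla\alpha\cdot A=0$. Outside $\Omega$, we have $|j_1|\le|\psi_1|\,\eta|\nabla(\psi_1/\eta)|$. By Eq.~(\ref{apriori}), $\|\psi_1\|^2_{L^2(B_{2R}\setminus\Omega)}\lesssim R^{3/2}$, and hence $\|j_1\|_{L^1(B_{2R}\setminus\Omega)}\lesssim R^{3/4}$. The continuity equation in the whole system then gives
\[
\int_\Omega\nabla\alpha\cdot\delta j=\frac d{dt}\int\alpha\,(|\psi_1|^2-\eta^2)+O(R^{-5/4}).
\]
The integral under the time derivative is $O(R^{-1}\ln R+\sqrt\gamma)$.

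We now define $b_k$ by
\[
-2\pi q_k\,e\cdot b_k^\perp=\int u\cdot j_k-q_k\int\alpha\,(|\psi_k|^2-\eta^2).
\]
Equation~(\ref{mom}) is the first claim. Equations~(\ref{test}) and (\ref{stress}) become
\[
-2\pi q_k\,e\cdot\dot b_k^\perp=\frac{2\pi e\cdot a_k}{R^2}+\int u\cdot F_k+O(\gamma/R).
\]
Equation~(\ref{force}) gives the second claim. For the third, add the two equations. The forces cancel exactly, because $F_1+F_2=-\gamma\nabla(n_1n_2)$ and $\nabla\cdot u=0$. \eop

Since $a_k-b_k=O(1)$, Lemma~\ref{l3} gives $|a_k|\le(\Lambda-1+o(1))\sqrt\gamma R$ on $I$. Together with Eq.~(\ref{apriori}), this improves both conditions that define $I$. By continuity, $I$ is the whole interval $|\tau|\le\tau_*$. On it, Lemma~\ref{l3} also gives
\begin{equation}
|d|\lesssim1,\qquad |a_k(t)-a_k(t')|\lesssim1+\gamma|t-t'|. \label{slow}
\end{equation}

\subsection{The sound bound to a vortex}\label{sec:sound}

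Energy conservation only bounds $Q_k^L$ by a constant. The next lemma determines it.

\begin{lemma}\label{l4}
Let $2L_0\le L\le R/8$ and $L\le T\le\tau_*R/\sqrt\gamma$. Then
\begin{equation}
\Big\langle\Big|Q_k^L(t)-\frac12\int_0^\infty f_k(t-s)\,\Theta_L(s)\frac{ds}s\Big|\Big\rangle_T\to0. \label{memory}
\end{equation}
\end{lemma}

\emph{Proof.} Following Lighthill \cite{Lighthill}, we eliminate $j_k$ from Eq.~(\ref{hydro}). With $\Box=\partial_t^2-\Delta$, this gives the exact equation
\begin{equation}
\Box n_k=-\nabla\cdot F_k+\nabla\nabla:S_k+\gamma\Delta n_{k'}-\tfrac14\Delta^2n_k. \label{wave}
\end{equation}

\emph{The test function.} We use a scale-invariant wave that is smoothed near the sound cone. Fix a small $\delta>0$. For $s\ge0$ and $z=s/r$, put
\[
\Phi_0(s,x)=\frac xr\,g(z),\qquad g(z)=z-\Big[1-\chi\Big(\frac{z-1}\delta\Big)\Big]\sqrt{z^2-1},
\]
where the second term is zero for $z\le1$. For $s\ge(1+\delta)r$, we have $\Phi_0=x/(s+\sqrt{s^2-r^2})$. Thus $\Phi_0$ is smooth away from $(0,0)$ and homogeneous of degree zero, and
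\[
\Phi_0(0,x)=0,\qquad \partial_s\Phi_0(0,x)=\frac x{r^2},\qquad \nabla\Phi_0(s,0)=\frac{\rm Id}{2s}.
\]
Direct differentiation, with $s$ as the time, gives
\[
\Box\Phi_0=\frac{x}{r^{3}}\left[(1-z^2)g''-zg'+g\right].
\]
The bracket vanishes for $g=z$ and for $g=\sqrt{z^2-1}$. Where the cutoff varies, $z^2-1$ is of order $\delta$, and every remaining term is $O(\delta^{-1/2})$. Hence
\begin{equation}
|\Box\Phi_0|\le C\delta^{-1/2}s^{-2}\,\mathbf 1_{\{r\le s\le(1+\delta)r\}}, \label{cone}
\end{equation}
with $C$ independent of $\delta$.

Let $\Phi=\Theta_L(\sqrt{s^2+r^2})\,\Phi_0$. Its derivatives of order $i$ are bounded by $C_\delta(s+r+L_0)^{-i}$. We test Eq.~(\ref{wave}) at the point $(t-s,a_k(t)+x)$ against $\Phi(s,x)$ and obtain
\begin{equation}
Q_k^L(t)=\int_0^L\!\!\int\Big[F_k\cdot\nabla\Phi+S_k:\nabla\nabla\Phi+\gamma n_{k'}\Delta\Phi-\tfrac14n_k\Delta^2\Phi-n_k\Box\Phi\Big]dx\,ds. \label{rep}
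\end{equation}
The support lies in $\Omega$, and $t-s\in I$.

\emph{The force.} By Eq.~(\ref{force}), replacing $F_k$ by $F_k^0$ costs $C_\delta\gamma^{3/2}\ln R$. By Eqs.~(\ref{force}) and (\ref{slow}), replacing $\nabla\Phi(s,x)$ by $\nabla\Phi(s,0)$ then costs
\[
C_\delta\int_0^L\frac{\gamma(1+\gamma s)}{(s+L_0)^2}\,ds\lesssim C_\delta\Big(\frac\gamma{L_0}+\gamma^2\ln R\Big).
\]
Both errors tend to zero. What is left is the integral in Eq.~(\ref{memory}).

\emph{Terms that are uniformly small.} The stress $S_k$ and the core densities $n_{a_k},n_{a_{k'}}$ are $O_1(\ln R)$ in $\Omega$. In Eq.~(\ref{rep}) they multiply functions bounded by $C_\delta(s+L_0)^{-2}$, so they contribute at most $C_\delta\ln R/L_0$.

For the other terms we use $\|\nu_k\|_2\lesssim\sqrt\gamma$. The term $\gamma\nu_{k'}\Delta\Phi$ contributes $C_\delta\gamma^{3/2}\ln R$, and $\nu_k\Delta^2\Phi$ contributes $C_\delta\sqrt\gamma/L_0^2$. The function $\Box\Phi-\Theta_L\Box\Phi_0$ is supported where $s+r$ is comparable to $L_0$ or to $L$. It is bounded there by $C_\delta(s+r)^{-2}$, so it contributes $C_\delta\sqrt\gamma$. All these bounds tend to zero.

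\emph{The sound cone.} It remains to bound $J(t)=\iint|\nu_k|\,\Theta_L|\Box\Phi_0|\,dx\,ds$. Put $t'=t-s$, and let $r'$ be the distance of the integration point from $a_k(t')$. On the support, $s\ge L_0/3$. Equation~(\ref{slow}) then gives $|r'-r|\le\delta s$ for large $R$, and so $|s-r'|\le2\delta s$.

Integrate over $0\le t\le T$, using $t'$ in place of $t$. At fixed $t'$ and a fixed point, the $s$ integral of the bound (\ref{cone}) is at most $C\sqrt\delta/r'$. Therefore
\[
\int_0^TJ\,dt\le C\sqrt\delta\int_{-L}^T\int_{L_0/4<r'<2L}\frac{|\nu_k(t')|}{r'}\,dx\,dt'\le C\sqrt\delta\,(T+L)\sqrt{\gamma\ln R}.
\]
The upper limit of the left-hand side of Eq.~(\ref{memory}) is thus at most $C\sqrt\delta$. That expression does not depend on $\delta$, so the lemma follows. \eop

For a constant force, Lemma~\ref{l4} gives $Q_k^{R/8}\simeq\frac12f_k\ln R$. By Eqs.~(\ref{b}) and (\ref{mom}), the cloud then carries the momentum $(\pi\ln R)\dot b_k$. This is the mass of Refs.~\cite{Popov,Duan,AF}.

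\subsection{The dynamics of the distance}\label{sec:close}

Put $K(s)=\gamma\Theta_L(s)/s\ge0$. Then $\int K\,ds=\gamma\ln(L/L_0)$ and $\int sK\,ds\le\gamma L$. Equations~(\ref{Q}), (\ref{force}), and (\ref{memory}) give
\begin{equation}
P^L(t)=d(t)+\int_0^LK(s)\nabla U\big(d(t-s)\big)\,ds+h(t),\qquad \langle|h|\rangle_T\to0. \label{closed}
\end{equation}

\begin{lemma}\label{l5}
Take $L$ and $T$ as in Lemma~\ref{l4}, with $\gamma\ln L\to\kappa\in(0,\lambda_c)$. Suppose that $P^L=\tilde P+o(1)$ uniformly on $[0,T]$. Suppose also that $\tilde P$ is bounded on $[-L,T]$ and varies uniformly by $o(1)$ on subintervals of length $L$. Then $\langle|d-D_\kappa(\tilde P)|\rangle_T\to0$.
\end{lemma}

\emph{Proof.} Since $\int K\,ds\to\kappa$, the function $D_\kappa(\tilde P)$ solves Eq.~(\ref{closed}) with a uniform $o(1)$ in place of $h$. By Eq.~(\ref{hess}), the bounded function $z=|d-D_\kappa(\tilde P)|$ satisfies
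\[
z(t)\le\lambda_c^{-1}\int_0^LK(s)z(t-s)\,ds+|h(t)|+o(1).
\]
A shift by $s$ changes the average of $z$ by $O(s/T)$. Hence
\[
\langle z\rangle_T\le(\kappa/\lambda_c)\langle z\rangle_T+O(\gamma L/T)+o(1),
\]
and $\kappa<\lambda_c$ gives the claim. \eop

\emph{Proof of Theorem~\ref{th1}.} Take $L=T$, which is $o(R)$ because $\kappa<\lambda$. By Lemma~\ref{l3}, $P^{R/8}=d_0+o(1)$ on $[0,T]$. We show that the same is true of $P^T$.

Fix $t\in[0,T]$. Let $\phi(x)=[\chi(8r/R)-\chi(r/T)]x/r^2$, and put
\[
N(t')=\int n_k\big(t',a_k(t)+x\big)\phi(x)\,dx.
\]
Then $N(t)=Q_k^{R/8}(t)-Q_k^T(t)$. The continuity equation gives $\dot N=\int j_k\cdot\nabla\phi$. The current $j(v_a)$ is divergence-free, $\|\nabla\phi\|_2\lesssim1/T$, and $\|\nabla\phi\|_\infty\lesssim1/T^2$. Equation~(\ref{j2}) therefore yields $|\dot N|\lesssim\sqrt\gamma/T$.

By Eq.~(\ref{slow}), $|a_k(t)-a_k(0)|=o(T)$. The imprinted density is thus $O(r^{-2})$ on the support of $\phi$, and $N(0)=O(1/T)$. Hence $N(t)=O(\sqrt\gamma)$. Lemma~\ref{l5} with $\tilde P=d_0$ completes the proof. \eop

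\emph{Proof of Theorem~\ref{th2}.} Take $L=R/8$, $T=\tau_*R/\sqrt\gamma$, and $\tilde P=b_1-b_2$. By Lemma~\ref{l3}, $\tilde P$ varies by $O(\sqrt\gamma)$ in a time $L$. Lemma~\ref{l5} gives $d-D_\lambda(\tilde P)\to0$ in $L^1(d\tau)$.

With $\tilde Y=b_1/(\sqrt\gamma R)$, Eqs.~(\ref{b}) become
\[
\frac{d\tilde P}{d\tau}=2\tilde Y^\perp+O(\sqrt\gamma),\qquad \frac{d\tilde Y}{d\tau}=-\nabla U(d)^\perp+O(\sqrt\gamma).
\]
Thus $(\tilde P,\tilde Y)$ solves Eqs.~(\ref{law}) with an error that tends to zero in $L^1(d\tau)$. The vector field of Eqs.~(\ref{law}) is globally Lipschitz, so Gronwall's inequality gives uniform convergence to $(P,Y)$. Finally, $X=b_1+O(1)$ and $P^{R/8}=\tilde P+o(1)$. \eop

\emph{Proof of Corollary~\ref{c1}.} For $Y_0=0$, Eq.~(\ref{newton}) gives $U_\lambda(P)\ge U_\lambda(d_0)$, that is, $|P|\le|d_0|$. Part (a) follows from the two theorems and the Lipschitz bound on $D_\kappa$.

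For (b), let $l_*=\lim_{\kappa\uparrow\lambda_c}|D_\kappa(d_0)|$. Equations~(\ref{D}) and (\ref{hess}) give $|d_0|=l_*+\lambda_cU'(l_*)\le Cl_*^3$. Apply Theorem~\ref{th1} with a $\kappa$ for which $|D_\kappa(d_0)|\ge l_*/2$. \eop

\emph{Proof of Corollary~\ref{c2}.} The solution of Eqs.~(\ref{law}) has the form $P=(0,p)$, $Y=(y,0)$, with $p'=2y$ and $y'=U_\lambda'(p)$. Also $y^2=U_\lambda(p)-U_\lambda(l)$. So $p$ is periodic and changes sign exactly at the times $(2i+1)\tau_o$, where $y=(-1)^{i+1}y_o$.

The symmetry $\psi_2(x_1,x_2)=\psi_1(x_1,-x_2)$ is preserved by Eq.~(\ref{GP}). We may therefore take $a_2$ to be the mirror image of $a_1$, so that $d$ is parallel to the second axis. By Theorem~\ref{th2}, its second component takes both signs within an interval of length $o(1)$ in $\tau$ around $(2i+1)\tau_o$. Its jumps are $O(\sqrt\gamma)$, so $|d|=O(\sqrt\gamma)$ somewhere in that interval. The position follows from the uniform convergence of $X/(\sqrt\gamma R)$. \eop

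\section{Conclusions}\label{sec:concl}

We have derived the motion of a close counter-rotating pair from the coupled GP equations in the limit (\ref{limit}), and obtained three results.

The first concerns the distance. The momentum of the pair is shared between the vortices and their sound clouds, and the clouds grow with $\ln t$. The distance therefore changes even before the wall acts.

The second is the splitting threshold $\gamma\ln R=\lambda_c$. Below it, the mean distance is bounded by a fixed multiple of the initial offset. At or above it, the amplification factor is unbounded as the offset tends to zero.

The third is the law (\ref{law}). It proves the image-vortex mechanism proposed in Ref.~\cite{HKT}, gives the time and position of the overlap, and shows that the overlap recurs on alternate sides of the box.

The results are asymptotic, and no rate of convergence is claimed. The trial profile $\rho^2=r^2/(1+r^2)$ gives the rough estimate $\lambda_c\approx6$, so the threshold lies at weak coupling only in very large boxes. The parameters $\gamma=0.7$ and $R=56$ of Ref.~\cite{HKT} are outside this regime, and our comparison with those runs is qualitative. The distance is controlled in the time average, while the center and the momentum are controlled uniformly. For $\lambda>\lambda_c$, Eq.~(\ref{closed}) still holds, but Eq.~(\ref{D}) with $\kappa=\lambda$ has several solutions for small $P$. Which of them the pair follows remains open.

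\section{Appendix}

Here $r=|x-a|$. The constants in the Sobolev and trace inequalities on large discs are uniform in the radius.

\emph{Proof of Lemma~\ref{l1}.} The decomposition is of the type introduced by G\'erard \cite{Gerard}. Let $\vartheta$ be the minimizer in Eq.~(\ref{sigma}), and put
\[
\tilde w=e^{i\vartheta}+[1-\chi(r/2)](w-e^{i\vartheta}).
\]
Then $\nabla\tilde w$, $1-|\tilde w|^2$, and $\psi-v_a\tilde w$ are $O(\sigma)$ in $L^2$, $L^2$, and $H^1$, respectively.

Extend $\tilde w$ by reflection across $\partial\Omega$, and let $w_1$ be its mollification at unit scale. Poincar\'e's inequality on unit balls gives $\|1-|w_1|\|_\infty\lesssim\sigma$ and $\|\tilde w-w_1\|_2\lesssim\sigma$. Moreover, $\nabla w_1$ is $O(\sigma)$ in $L^2\cap L^\infty$. Thus $w_1=|w_1|e^{i\varphi}$ in $\Omega$, with the stated bounds on $\nabla\varphi$, and $\|\tilde w-e^{i\varphi}\|_{H^1}\lesssim\sigma$. The bound on
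\[
\varepsilon=v_a(e^{-i\varphi}\tilde w-1)+e^{-i\varphi}(\psi-v_a\tilde w)
\]
follows.

Since $\nu=2\mathrm{Re}(\bar v_a\varepsilon)+|\varepsilon|^2$, Sobolev's inequality gives Eq.~(\ref{nu}). Equation~(\ref{j2}) follows from $j(\psi)=|\psi|^2\nabla\varphi+j(v_a+\varepsilon)$. Rearranging the same identity gives
\[
j(\psi)=(1+n)\nabla\theta_a+\nabla\big[\varphi+\mathrm{Im}(\bar v_a\varepsilon)\big]+n\nabla\varphi+2\,\mathrm{Im}(\bar\varepsilon e^{i\theta_a})\nabla|v_a|-|\varepsilon|^2\nabla\theta_a+j(\varepsilon).
\]
The last four terms are $O_1(\sigma)$, which proves Eq.~(\ref{j1}). \eop

\emph{The coercivity theorem in the plane.} We use Theorem 1 of Gravejat, Pacherie, and Smets \cite{GPS}, after a dilation by $\sqrt2$. Define
\[
\|f\|_H^2=\int\left[|\nabla(f\bar v)|^2+(1-\rho^2)|\nabla f|^2\right],\qquad \mathcal E(\psi)=\lim_{L\to\infty}\left[E_{B_L}(\psi)-E_{B_L}(v)\right],
\]
\[
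\mathrm{dist}(\psi)=\inf_{a,\vartheta}\left(\|e^{-i\vartheta}\psi(\cdot+a)-v\|_H+\big\||\psi(\cdot+a)|^2-\rho^2\big\|_2\right).
\]
The theorem states that $\mathcal E(\psi)\ge c\,\mathrm{dist}(\psi)^2$ whenever $\mathrm{dist}(\psi)$ is below a universal constant.

Let $\sigma_\infty$ be the quantity (\ref{sigma}) with $\Omega$ replaced by $\mathbb R^2$. When small, $\mathrm{dist}(\psi)$ and $\min_a\sigma_\infty(\psi;a)$ are comparable. To see this, take $a=0$, $\vartheta=0$, and $f=\psi-v$. On $B_2$, the integrand of $\|f\|_H^2$ is comparable to $|\nabla f|^2+|f|^2$, because $|\nabla v|\gtrsim1$ there. For $r>1$, we have $f\bar v=\rho^2(w-1)$ and $|\psi|^2-\rho^2=\rho^2(|w|^2-1)$. The lower-order terms in either direction are $O(r^{-4}|w-1|^2)$. They are controlled by Hardy's inequality
\[
\int_{r>1}r^{-4}|g|^2\lesssim\int_{r>1}|\nabla g|^2+\int_{1<r<2}|g|^2,
\]
applied to $g=w-1$ or $g=f\bar v$.

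\emph{Proof of Lemma~\ref{l2}.} Fix a large integer $N$. All constants below are independent of $N$, and $R$ is large in terms of $N$. For one of the radii $L=2^iN$ with $1\le i\le N$,
\[
\int_{L<r<2L}\left(|\nabla\varphi|^2+|\nabla\varepsilon|^2+|\varepsilon|^2\right)\lesssim\sigma^2/N.
\]
Let $\bar\varphi$ be the mean of $\varphi$ on this annulus, and let $\chi_L=\chi(r/2L)$. Define a field on the plane by
\[
\psi_{\rm in}=e^{i[\bar\varphi+\chi_L(\varphi-\bar\varphi)]}(v_a+\chi_L\varepsilon).
\]
It equals $\psi$ for $r\le L$ and $e^{i\bar\varphi}v_a$ for $r\ge2L$, and $\sigma_\infty(\psi_{\rm in};a)\lesssim\sigma$.

By the equation for $v$, the energy density of $v_aw$ minus that of $v_a$ is
\begin{equation}
\tfrac12\rho^2|\nabla w|^2+\tfrac12\rho^4(1-|w|^2)^2+\rho^2\nabla\theta_a\cdot j(w)+\tfrac12\nabla\cdot\big[(|w|^2-1)\rho\nabla\rho\big]. \label{dens}
\end{equation}
We integrate this over $r>L$, for $\psi$ in $\Omega$ and for $\psi_{\rm in}$ in the plane, and compare the results.

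The first two terms give at least $c\,\sigma_{\rm out}^2$ for $\psi$, where
\[
\sigma_{\rm out}^2=\int_{\Omega\setminus B_L(a)}\left[|\nabla w|^2+(1-|w|^2)^2\right].
\]
For $\psi_{\rm in}$ they give $O(\sigma^2/N)$, by Poincar\'e's inequality on the annulus. The last term gives the same boundary integral at $r=L$ for both fields. For $\psi$ it also gives $O(R^{-2})$ on $\partial\Omega$.

For the third term, write $w=e^{i\varphi}(1+\zeta)$ with $\zeta=\varepsilon/v_a$. Then $j(w)=\nabla(\varphi+\mathrm{Im}\,\zeta)+O_1(\sigma^2)$, and the remainder contributes $O(\sigma^2/L)$. The field $\rho^2\nabla\theta_a$ is divergence-free and tangent to the circle $r=L$. Its normal component on $\partial\Omega$ has mean zero and size $O(|a|/R^2)$. By the trace and Poincar\'e inequalities on $R_1/2<|x|<R_1$, the gradient contributes $O(\sigma|a|/R)$. The same argument applies to $\psi_{\rm in}$, without an outer boundary. Altogether,
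\begin{equation}
\mathcal E(\psi_{\rm in})+c\,\sigma_{\rm out}^2\le E_\Omega(\psi)-E_\Omega(v_a)+C\Big(\frac{\sigma^2}N+\frac{\sigma|a|}R+\frac1{R^2}\Big). \label{compare}
\end{equation}

Let $a'$ minimize $\sigma_\infty(\psi_{\rm in};\cdot)$. The coercivity theorem gives $\sigma_\infty(\psi_{\rm in};a')^2\lesssim\mathcal E(\psi_{\rm in})$, and Eq.~(\ref{centre}) gives $|a'-a|\lesssim\sigma$. For $r>L$, both $\nabla(v_a/v_{a'})$ and $1-|v_a/v_{a'}|^2$ are $O(\sigma/r^2)$. Using $\psi=\psi_{\rm in}$ for $r<L$ and the minimality of $a$, we obtain
\[
\sigma^2\le\sigma(\psi;a')^2\lesssim\mathcal E(\psi_{\rm in})+\sigma_{\rm out}^2+\sigma^2/L^2.
\]
Combine this with Eq.~(\ref{compare}). For large $N$, the terms $\sigma^2/N$ and $\sigma^2/L^2$ are absorbed on the left, and Young's inequality treats $\sigma|a|/R$. \eop

\end{document}
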